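\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{counterexample}[theorem]{Counterexample}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\M}{\mathbf M}
\newcommand{\Y}{\mathcal Y}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{A.~D.~Aleksandrov's problem for complex normed spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve Aleksandrov's conservative distance problem for strictly convex complex normed spaces of finite dimension. Every map of such a space to itself that preserves the distance $1$ is a real affine isometry. The map is not assumed to be injective, surjective or measurable. The theorem covers the complex spaces $\ell_p^n$ and the Schatten norms on complex matrices, $1<p<\infty$. Its real analogue is known to fail in every dimension greater than three.
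\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A map $f$ between metric spaces \emph{preserves the distance} $\rho$ if it sends any two points at distance $\rho$ to points at distance $\rho$. Aleksandrov \cite{Al} asked when this single condition makes a self-map an isometry. We give the answer for strictly convex complex spaces of finite dimension.

\begin{theorem}\label{main}
Let $X$ be a finite-dimensional strictly convex complex normed space. For an arbitrary map $f\colon X\to X$ these two conditions are equivalent:
\begin{enumerate}
\item $f$ preserves some distance $\rho>0$;
\item $f$ is a real affine isometry of $X$ onto itself.
\end{enumerate}
\end{theorem}

Beckman and Quarles \cite{BQ} proved this for Euclidean spaces of dimension at least two, and Geh\'er \cite{Ge} for strictly convex real planes. Recently Qi, Liu and Li \cite{QLL} settled all real planes, and also the strictly convex three-dimensional spaces that contain no five equidistant points. In every real dimension $d\ge4$ they constructed counterexamples, with real analytic and positively curved unit spheres. Thus convexity and regularity of the norm are not enough in higher dimensions. Theorem \ref{main} shows that a complex structure restores the rigidity.

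For $1<p<\infty$ the theorem applies to all finite-dimensional complex subspaces of $L_p$, among them $\ell_p^n$, and to the Schatten $p$-norm on complex matrices of any size. It also applies to the Schatten $p$-norm on real matrices with an even number of rows, where the complex structure is left multiplication by an orthogonal matrix with square $-I$.

By a reduction from \cite{QLL}, stated below as Theorem \ref{reduction}, it suffices to exclude maps with bounded range. We do this for every complex norm.

\begin{theorem}\label{bounded}
Let $X\ne\{0\}$ be a finite-dimensional complex normed space. No map $X\to X$ with bounded range preserves the distance $1$.
\end{theorem}

Strict convexity enters only in the reduction. We do not know whether it can be omitted from Theorem \ref{main}.

Section \ref{sec:pre} collects the tools and outlines the argument. In Section \ref{sec:radial} we study positive definite functions on the plane that are invariant under rotations but not necessarily continuous. In Section \ref{sec:reg} they yield regularity of random distance preserving maps, and in Section \ref{sec:ext} we select an extremal random map. Both theorems are proved in Section \ref{sec:end}. The examples in Section \ref{sec:ex} show the role of the remaining hypotheses.

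\section{Preliminaries}\label{sec:pre}

\subsection{Notation}
Throughout, $X$ is a complex normed space of complex dimension $n\ge1$, $S$ is its unit sphere, and $U=\{u\in\C:|u|=1\}$. The motions $x\mapsto t+ux$, where $t\in X$ and $u\in U$, form a group $\Gamma$ of isometries of $X$. It is solvable, hence amenable as a discrete group. A map preserving the distance $1$ is called \emph{conservative}. Representations are not assumed to be continuous.

\begin{lemma}\label{sigma}
There is a Borel probability measure $\sigma$ with support $S$ such that $\sigma*\sigma$ is absolutely continuous with respect to Lebesgue measure on $X$.
\end{lemma}

\begin{proof}
Let $\sigma$ be the radial projection of normalized Lebesgue measure on the unit ball. By the coarea formula it suffices to show that the locally Lipschitz map $(x,y)\mapsto x/\|x\|+y/\|y\|$ has surjective differential almost everywhere.

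At almost every $x$ the norm has a differential $\operatorname{Re}p_x$, where $p_x$ is a complex linear functional of norm one. The differential of $x/\|x\|$ has image $\ker\operatorname{Re}p_x$. So surjectivity fails only if $p_y=\pm p_x$. In that case $|\operatorname{Re}p_x(y)|=\|y\|\ge|p_x(y)|$, and $y$ lies in the real hyperplane $\operatorname{Im}p_x=0$, which is a null set.
\end{proof}

\subsection{Continuous vectors}

\begin{definition}
Let $T$ be a unitary representation of an additive subgroup of a normed space. A vector $\xi$ is \emph{continuous} if $T_z\xi\to\xi$ as $z\to0$.
\end{definition}

Continuous vectors form a closed invariant subspace. Let $P$ be the orthogonal projection onto it. The next fact goes back to de Leeuw and Glicksberg \cite{LG}.

\begin{lemma}\label{proj}
For every $\rho>0$, the operator $P$ lies in the closed convex hull of $\{T_z:\|z\|<\rho\}$ in the weak operator topology. Consequently, $P\xi=0$ if and only if $0$ lies in the closed convex hull of $\{T_z\xi:\|z\|<\rho\}$ for every $\rho>0$.
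\end{lemma}

\begin{proof}
The intersection $\mathcal T$ of these hulls of operators is a compact convex commutative semigroup of contractions. The Markov--Kakutani theorem gives $Q\in\mathcal T$ with $Q'Q=Q$ for all $Q'\in\mathcal T$. Every weak cluster point of $T_z$ as $z\to0$ belongs to $\mathcal T$. Hence $T_zQ\xi\to Q\xi$ weakly, and therefore in norm. Also $Q$ fixes every continuous vector. So $Q$ is a contractive projection onto the continuous vectors, that is, $Q=P$.

This gives the ``only if'' part of the second claim. For the other part, apply $P$ to the convex combinations and let $\rho\to0$.
\end{proof}

\subsection{Three known results}

\begin{theorem}[Qi, Liu, Li \cite{QLL}]\label{reduction}
Let $X$ be a strictly convex real normed space of finite dimension at least two. Every conservative self-map of $X$ is an affine isometry if and only if no conservative self-map of $X$ has bounded range.
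\end{theorem}

\begin{theorem}[see {\cite[Chapters 1 and 2]{HS}}]\label{ellis}
Let $\Omega$ be a nonempty semigroup with a compact Hausdorff topology in which every map $f\mapsto fg$ is continuous. Then $\Omega$ contains an idempotent $r$ such that $r\Omega r$ is a group with identity $r$.
\end{theorem}

A \emph{factor} of a measure preserving action on a probability space is an invariant sub-$\sigma$-algebra $\Y$, taken modulo null sets. If $\nu$ is the measure, the \emph{relative square} $\nu\times_\Y\nu$ is the distribution of two points drawn independently from the same fibre over $\Y$.

\begin{theorem}[Furstenberg \cite{Fu}, Zimmer \cite{Zi}; see {\cite[Chapter 9]{Gl}}]\label{FZ}
Let a countable group act ergodically on a standard probability space, preserving the measure $\nu$. Let $\Y$ be a factor with quotient space $Y$, and suppose that $\nu\times_\Y\nu$ is not ergodic. Then some factor $\Y'\supsetneq\Y$ is an isometric extension of $\Y$. That is, its quotient space is $Y\times G/L$ with the product measure, where $G/L$ is a homogeneous space of a compact metrizable group with its invariant probability, and the group acts on the fibres by elements of $G$.
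\end{theorem}

\subsection{Plan of the proof}
Suppose that a bounded conservative self-map exists. Averaging over $\Gamma$ gives a random conservative map $\omega$ with invariant distribution. Theorem \ref{ellis} implies that the image of a unit sphere has only one centre. Together with a theorem on radial positive definite functions, this forces $\omega$ to be almost surely continuous on any given countable set.

We then choose the distribution so that the images of unit spheres are as small as possible. Composing $\omega$ with an independent copy of itself shows that every value taken on a sphere is approached on certain proper parts of that sphere. This fails for a sphere which only touches the closure of a suitable preimage.

\section{Radial positive definite functions}\label{sec:radial}

\begin{theorem}\label{radial}
Let $T$ be a unitary representation of the additive group $\C$. Suppose that $\xi$ is orthogonal to all continuous vectors and that $\langle T_z\xi,\xi\rangle$ depends only on $|z|$. Then $\langle T_z\xi,\xi\rangle=0$ for every $z\ne0$.
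\end{theorem}

The version of this statement for the field of algebraic numbers underlies the proof in \cite{OA} that the plane is not five-colourable. The use of relative squares and of the Furstenberg--Zimmer theory comes from that work, as does the idea of passing from an arbitrary colouring to the continuous part of an invariant random one. We need arbitrary radii, so we give a complete proof. It rests on the polynomial identity \eqref{reflect}.

\subsection{Wild laws}
Fix a countable real closed subfield $F\subset\R$. Put $E=F(i)$ and $K=E\cap U$, and let $\M$ be an invariant mean on the infinite abelian group $K$. Finite sets have mean zero. Since $E$ is algebraically closed, $u\mapsto u^k$ maps $K$ onto itself for $k\ne0$. So the mean ergodic theorem gives, for every ergodic action of $K$,
\begin{equation}\label{met}
\M_u\int f\cdot(g\circ u^k)=\int f\int g\qquad(f,g\in L^2,\ k\ne0).
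\end{equation}

Let $\widehat E$ be the compact metrizable group of all characters of the additive group $E$. The group $K$ acts on it by $(u\chi)(z)=\chi(uz)$. Write
\[
e_z(\chi)=\chi(z),\qquad B(z,\eps)=\{\chi:|\chi(z)-1|<\eps\}.
\]
Then $e_z\circ u=e_{uz}$. The characters $z\mapsto\exp(i\operatorname{Re}\lambda z)$, $\lambda\in\C$, form a Borel subgroup $\mathcal C\subset\widehat E$.

\begin{definition}
A \emph{law} is a $K$-invariant Borel probability measure $\nu$ on $\widehat E$. It is \emph{wild} if $\nu(\mathcal C)=0$. We put $d_\nu(z)=\int e_z\,d\nu$.
\end{definition}

Under a law, the distribution of $e_z$ depends only on $|z|$. In particular $d_\nu$ is real and radial. Almost every ergodic component of a wild law is wild.

Let $E$ act on $L^2(\nu)$ by multiplication by the functions $e_z$. The indicator of $\mathcal C$ is a continuous vector, by dominated convergence. Conversely, if $\varphi$ is a continuous vector, then the Fourier transform of $|\varphi|^2\nu$ extends from $E$ to a continuous positive definite function on $\C$. By Bochner's theorem this measure is carried by $\mathcal C$. Thus $\nu$ is wild exactly when $L^2(\nu)$ has no nonzero continuous vector.

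\begin{lemma}\label{gap}
If $\nu$ is a wild law and $z\ne0$, then $d_\nu(z)\le\frac78$ and $\nu(B(z,\frac14))\le\frac{31}{32}$.
\end{lemma}

\begin{proof}
Since $F$ is real closed, every $w\in E$ with $|w|\le2|z|$ equals $uz+u'z$ for some $u,u'\in K$. Hence $\|e_w-1\|_2\le2\|e_z-1\|_2$. By Lemma \ref{proj}, the closed convex hull of these functions $e_w$ contains $0$. So $\|e_z-1\|_2^2\ge\frac14$. The left side equals $2-2d_\nu(z)$, and it is at most $\frac1{16}+4(1-\nu(B(z,\frac14)))$.
\end{proof}

\begin{lemma}\label{cheb}
Let $\nu$ be an ergodic law. If $0\le f_j\le1$ and $\int f_j\,d\nu\le\frac{31}{32}$ for $j=0,\dots,m$, then
\[
\M_u\int\prod_{j=0}^mf_j\circ u^j\,d\nu\le\frac{192}{m+1}.
\]
\end{lemma}

\begin{proof}
Put $\Sigma=\sum_j(1-f_j)\circ u^j$ and $a=\int\Sigma\,d\nu\ge(m+1)/32$. By \eqref{met} the summands are pairwise uncorrelated on average, so $\M_u\int(\Sigma-a)^2\,d\nu\le a$. The product is at most
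\[
e^{-\Sigma}\le e^{-a/2}+4(\Sigma-a)^2/a^2 .
\]
Its average is therefore at most $6/a$.
\end{proof}

\subsection{Limits of wild laws}
For $m\ge2$ and real $x$ consider the polynomial
\[
W_x(u)=(1-xu)\sum_{j=0}^{m-1}x^{m-1-j}u^j=\sum_{j=0}^mw_j(x)u^j.
\]
Its coefficients are
\[
w_0(x)=x^{m-1},\qquad w_j(x)=(1-x^2)x^{m-1-j}\quad(0<j<m),\qquad w_m(x)=-x.
\]
For $|u|=1$ we have $|1-xu|=|x-u|$, whence
\begin{equation}\label{reflect}
|W_x(u)|=|x^m-u^m|.
\end{equation}
So a law cannot distinguish this sum of $m+1$ terms from a sum of two terms.

\begin{lemma}\label{uniform}
For every $c\in(0,1)$ there is $\eps>0$ such that $\nu(B(z,\eps))\le c$ for all wild laws $\nu$ and all $z\ne0$.
\end{lemma}

\begin{proof}
Choose an odd $m$ with $192/(m+1)<c^2/2$ and an integer $N\ge2m/c^2$. The polynomials $w_1,\dots,w_{m-1}$ form a basis of the multiples of $1-x^2$ of degree at most $m$. The values of $w_0$ and $w_m$ at the points $1,-1$ are $(1,1)$ and $(-1,1)$. So $w_0,\dots,w_m$ are linearly independent of degree at most $m$, and the matrix of their values at any $m+1$ distinct points is invertible.

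Hence there are positive integers $\Delta$ and $L$, depending only on $m$ and $N$, with the following property. Given any $m+1$ of the polynomials $W_1,\dots,W_N$, each $\Delta u^j$ with $0\le j\le m$ is an integer combination of them in which the absolute values of the coefficients add up to at most $L$. Put $\eta=1/(4L)$ and $\eps=\eta/(N^m+1)$.

It suffices to treat ergodic $\nu$. Suppose that $\nu(B(z,\eps))>c$. For $x=1,\dots,N$,
\[
B(z,\eps)\cap B(u^mz,\eps)\subset B((x^m-u^m)z,\eta).
\]
By \eqref{met} and \eqref{reflect} it follows that $\M_u\,\nu(B(W_x(u)z,\eta))>c^2$.

Let $k(u,\chi)$ be the number of $x\in\{1,\dots,N\}$ with $\chi\in B(W_x(u)z,\eta)$. Its average exceeds $Nc^2$, so
\[
\M_u\,\nu\{\chi:k(u,\chi)>m\}\ge c^2-m/N\ge c^2/2.
\]
If $k(u,\chi)>m$, then $u^j\chi\in B(\Delta z,\frac14)$ for all $j=0,\dots,m$. By Lemmas \ref{gap} and \ref{cheb}, this event has average measure at most $192/(m+1)$. This contradicts the choice of $m$.
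\end{proof}

\begin{corollary}\label{closed}
The wild laws form a weakly closed convex set.
\end{corollary}

\begin{proof}
The sets $B(z,\eps)$ are open, so a limit $\nu$ of wild laws also satisfies the estimate of Lemma \ref{uniform}. Letting $z\to0$ and using Fatou's lemma, we get $\nu(\mathcal C)\le c$ for every $c>0$.
\end{proof}

\subsection{A characteristic factor}

\begin{lemma}\label{factor}
Every ergodic wild law $\nu$ has a factor $\Y$ such that $\nu\times_\Y\nu$ is ergodic and $\|\E(e_z|\Y)\|_2^2\le\frac78$ for all $z\ne0$.
\end{lemma}

\begin{proof}
For a factor $\Y$, let $\nu_\Y$ be the distribution of $\chi/\chi'$ under $\nu\times_\Y\nu$. This is a law, with Fourier transform $\|\E(e_z|\Y)\|_2^2$. Call $\Y$ admissible if $\nu_\Y$ is wild.

For the trivial factor the transform is
\begin{equation}\label{square}
d_\nu(z)^2=\M_u\,d_\nu((1-u)z).
\end{equation}
For $u\ne1$ the image of $\nu$ under $\chi\mapsto\chi((1-u)\,\cdot\,)$ is a wild law. So the trivial factor is admissible by Corollary \ref{closed}. The same corollary and martingale convergence show that a chain of admissible factors generates an admissible factor. Let $\Y$ be a maximal admissible factor. The required inequality is Lemma \ref{gap} for $\nu_\Y$.

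Suppose that $\nu\times_\Y\nu$ is not ergodic. Take $\Y'$ from Theorem \ref{FZ}, and fix a $G$-invariant metric on $G/L$. The pairs $(\chi,\chi')$ whose coordinates in $G/L$ are less than $\delta$ apart form an invariant set of positive measure. Conditioned on this set, $\chi/\chi'$ has a law that is absolutely continuous with respect to $\nu_\Y$, and hence wild. Its Fourier transform at $z$ is $\langle A_\delta g,g\rangle$, where $g=\E(e_z|\Y')$ and $A_\delta$ averages over the $\delta$-balls in the fibres. As $\delta\to0$ this tends to $\|g\|_2^2$. By Corollary \ref{closed} the factor $\Y'$ is admissible, contrary to maximality.
\end{proof}

The next lemma is Furstenberg's argument \cite{Fu}, written for the group $K$.

\begin{lemma}\label{multi}
Let $\nu\times_\Y\nu$ be ergodic, let $k_0,\dots,k_m$ be distinct integers, and let $f_0,\dots,f_m$ be bounded measurable functions. Then $\M_u\int\prod_jf_j\circ u^{k_j}\,d\nu$ does not change when any $f_i$ is replaced by $\E(f_i|\Y)$.
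\end{lemma}

\begin{proof}
We show by induction on $m$ that the average vanishes if $\E(f_i|\Y)=0$. The case $m=0$ is clear. For $m\ge1$ we may assume that $i\ne0$, $k_0=0$ and $|f_j|\le1$.

Let $a$ be the weak mean in $L^2(\nu)$ of $a_u=\prod_{j\ge1}f_j\circ u^{k_j}$. It suffices to prove that $a=0$. Put $\gamma(h)=\M_u\langle a_{hu},a_u\rangle$. The function $\gamma-\|a\|^2$ is positive definite on $K$, so $\|a\|^2\le\M_h\gamma(h)$. We have
\[
\gamma(h)=\M_u\int\prod_{j\ge1}\bigl((f_j\circ h^{k_j})\,\overline{f_j}\,\bigr)\circ u^{k_j}\,d\nu .
\]
With $\Phi(\chi,\chi')=f_i(\chi)\overline{f_i(\chi')}$, the induction hypothesis gives
\[
|\gamma(h)|^2\le\bigl\|\E\bigl((f_i\circ h^{k_i})\,\overline{f_i}\,\big|\,\Y\bigr)\bigr\|_2^2
=\int(\Phi\circ h^{k_i})\,\overline\Phi\,d(\nu\times_\Y\nu).
\]
By \eqref{met} the right side has mean $|\int\Phi|^2=\|\E(f_i|\Y)\|_2^4=0$.
\end{proof}

\subsection{Vanishing of the Fourier transform}

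\begin{proposition}\label{haar}
If $\nu$ is a wild law, then $d_\nu(z)=0$ for all $z\ne0$.
\end{proposition}

\begin{proof}
We may assume that $\nu$ is ergodic. Suppose that $d_\nu(z)\ne0$ for some $z\ne0$. Only finitely many $u$ satisfy $|1-u|\in\{0,1\}$. So by \eqref{square} there are distinct positive $a,b\in F$ with $d_\nu(a)d_\nu(b)\ne0$.

For $m\ge2$ put $x=(a/b)^{1/m}\in F$ and $z_j=b\,w_j(x)$. All $z_j$ are nonzero. By \eqref{met} and \eqref{reflect},
\[
d_\nu(a)d_\nu(b)=\M_u\,d_\nu(a-bu^m)=\M_u\,d_\nu(bW_x(u))=\M_u\int\prod_{j=0}^me_{z_j}\circ u^j\,d\nu .
\]
Take $\Y$ from Lemma \ref{factor}. By Lemma \ref{multi} we may replace each $e_{z_j}$ by $g_j=\E(e_{z_j}|\Y)$. Since $|g_j|\le1$ and $\int|g_j|\,d\nu\le\sqrt{7/8}<\frac{31}{32}$, Lemma \ref{cheb} gives $|d_\nu(a)d_\nu(b)|\le192/(m+1)$. This is false for large $m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{radial}]
Let $\|\xi\|=1$ and $z_0\ne0$. By Lemma \ref{proj}, for each $k$ some finite convex combination of vectors $T_z\xi$ with $|z|<1/k$ has norm less than $1/k$. Choose $F$ so that $E$ contains $z_0$ and the countably many numbers $z$ used here.

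The restriction of $\langle T_z\xi,\xi\rangle$ to $E$ is radial and positive definite, so it equals $d_\nu$ for a law $\nu$. The corresponding convex combinations of the functions $e_z$ have the same norms in $L^2(\nu)$. By Lemma \ref{proj}, the constant $1$ is orthogonal to all continuous vectors, and in particular to the indicator of $\mathcal C$. So $\nu$ is wild, and $d_\nu(z_0)=0$ by Proposition \ref{haar}.
\end{proof}

\section{Regularity of random conservative maps}\label{sec:reg}

From here until the end of the proof of Theorem \ref{bounded}, we suppose that some conservative map $X\to X$ has its range in a closed ball $Z$. Let $\Omega$ be the set of all conservative maps $X\to Z$. It is nonempty and compact in the topology of pointwise convergence. It is a semigroup under composition, the maps $f\mapsto f\circ g$ are continuous, and $\Gamma$ acts on it by precomposition.

\subsection{The centre of the image of a sphere}

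\begin{lemma}\label{centre}
If $\omega\in\Omega$, $b\in Z$ and $\|b-\omega(s)\|=1$ for all $s\in S$, then $b=\omega(0)$. Moreover, it is enough to require the equality for $s$ in a certain countable set $S_1\subset S$ that does not depend on $\omega$ or $b$.
\end{lemma}

\begin{proof}
Take $r\in\Omega$ from Theorem \ref{ellis} and put $H=r(X)$. This set plays the part of the core of a finite graph \cite{HN}. Namely, if $g\colon H\to X$ is conservative, then $rgr$ lies in the group $r\Omega r$, and therefore $rg$ is a bijection of $H$.

Fix $o\in H$ and put $g(h)=\omega(h-o)$. Let $g'$ agree with $g$ except that $g'(o)=b$. Both maps are conservative on $H$. For every $\gamma\in\Gamma$ the bijections $r\gamma g$ and $r\gamma g'$ agree on $H\setminus\{o\}$, so they agree at $o$ too. With $v=b-\omega(0)$ this means that
\[
r(x+uv)=r(x)\qquad(x\in X,\ u\in U).
\]
The vectors $uv$ generate the additive group $\C v$. If $v\ne0$, then $r$ is constant on a complex line, which is impossible for a conservative map.

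For the last claim, fix $k\ge1$. The closed sets
\[
\{(\omega,b)\in\Omega\times Z:\|b-\omega(0)\|\ge1/k,\ \|b-\omega(s)\|=1\},\qquad s\in S,
\]
have empty intersection, so finitely many of them do. Collect the corresponding vectors $s$ for all $k$.
\end{proof}

\subsection{Continuity in the mean}
Let $\mathcal M$ be the set of $\Gamma$-invariant Radon probability measures on $\Omega$. It is weakly compact, and it is nonempty because $\Gamma$ is amenable.

\begin{lemma}\label{mean}
For every $\mu\in\mathcal M$ we have $\int\|\omega(x)-\omega(y)\|\,d\mu\to0$ as $x-y\to0$.
\end{lemma}

\begin{proof}
On $L^2(\mu)$ consider the unitary operators
\[
(T_x\Phi)(\omega)=\Phi(\omega(x+\cdot\,)),\qquad(R_u\Phi)(\omega)=\Phi(\omega(u\,\cdot\,)).
\]
They satisfy $R_uT_xR_u^{-1}=T_{ux}$. For a real function $\varphi\in C(Z)$, the vector $\xi_\varphi(\omega)=\varphi(\omega(0))$ is fixed by all $R_u$. Let $P$ be the projection onto the continuous vectors of $T$. It suffices to show that $P\xi_\varphi=\xi_\varphi$, and then to take the coordinates for $\varphi$.

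Fix $s\in S$. Choose $s_i\in S$ tending to $s$ so that any $n$ of them are linearly independent over $\C$. Let $P_i$ be the projection onto the vectors that are continuous for the restriction of $T$ to $\C s_i$. These projections commute with the $R_u$, and by Lemma \ref{proj} they commute with the $T_x$ and with each other. A vector that is continuous along $n$ independent complex lines is continuous. So any $n$ of the commuting projections $P_i-P$ have product zero. Hence $\sum_i(P_i-P)\le n-1$, and $P_i\to P$ strongly.

If $\xi$ is fixed by all $R_u$, then so is $(1-P_i)\xi$. Theorem \ref{radial} applies to this vector on the line $\C s_i$ and gives $\langle T_{s_i}(1-P_i)\xi,\xi\rangle=0$. By polarization,
\begin{equation}\label{limit}
\int\varphi(\omega(s_i))\psi(\omega(0))\,d\mu
=\langle T_{s_i}P_i\xi_\varphi,\xi_\psi\rangle\longrightarrow\langle T_s\xi_\varphi,P\xi_\psi\rangle
\end{equation}
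for all real $\varphi,\psi\in C(Z)$.

By Lemma \ref{proj}, $P$ is the weak limit of a net of convex combinations $\sum c_tT_t$. Form the same combinations of the distributions of $(\omega(t),\omega)$, and let $\lambda$ be a cluster point of these measures on $Z\times\Omega$. Its second marginal is $\mu$, and
\[
\int\psi(b)\Phi(\omega)\,d\lambda=\langle\Phi,P\xi_\psi\rangle\qquad(\Phi\in C(\Omega)).
\]
By \eqref{limit}, the distribution of $(b,\omega(s))$ under $\lambda$ is the weak limit of the distributions of $(\omega(0),\omega(s_i))$ under $\mu$. The latter are carried by pairs at distance one. Hence $\|b-\omega(s)\|=1$ everywhere on the support of $\lambda$.

The measure $\lambda$ does not depend on $s$, so Lemma \ref{centre} gives $b=\omega(0)$ on its support. Therefore $\langle\xi_\psi,P\xi_\psi\rangle=\|\xi_\psi\|^2$, that is, $P\xi_\psi=\xi_\psi$.
\end{proof}

\subsection{Almost sure continuity}

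\begin{lemma}\label{sure}
Let $\mu\in\mathcal M$, and let $D\subset X$ be a countable set containing $0$. For $\mu$-almost every $\omega$, the restriction $\omega|_D$ is continuous at $0$.
\end{lemma}

\begin{proof}
By Lemma \ref{mean}, the process $\omega(x)$ has a jointly measurable version. This is a measurable map $(\omega,x)\mapsto\tilde\omega(x)\in Z$ such that $\tilde\omega(x)=\omega(x)$ almost surely for each fixed $x$.

Take $\sigma$ from Lemma \ref{sigma}. Call a point $x$ \emph{determined} for $\omega$ if
\[
\int\bigl|\|b-\tilde\omega(x+s)\|-1\bigr|\,d\sigma(s)>0\qquad\text{for all }b\in Z\setminus\{\tilde\omega(x)\}.
\]
The integral is continuous in $b$, so this is a measurable condition on $(\omega,x)$.

Every fixed $x$ is almost surely determined. Indeed, let $h\in S_1$. The distance from $\omega(x+h)$ to the $\sigma$-essential range of $s\mapsto\tilde\omega(x+s)$ is at most the $\sigma$-average of $\|\tilde\omega(x+s)-\omega(x+h)\|$ over any neighbourhood of $h$. By Lemma \ref{mean} these averages tend to zero in $L^1(\mu)$ as the neighbourhood shrinks. So almost surely the essential range contains $\omega(x+S_1)$, and Lemma \ref{centre} applies to $\omega(x+\cdot\,)$.

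By Fubini's theorem, almost every $\omega$ has the following properties. The point $0$ and $\sigma$-almost every $s$ are determined. For each $x\in D$ we have $\tilde\omega(x)=\omega(x)$, and
\begin{equation}\label{edges}
\|\tilde\omega(x+s)-\tilde\omega(x)\|=\|\tilde\omega(x+s+s')-\tilde\omega(x+s)\|=1
\end{equation}
for $\sigma\times\sigma$-almost all $(s,s')$.

Fix such an $\omega$ and let $x_k\to0$ in $D$. Translations are continuous in $L^1_{\mathrm{loc}}(X)$, and $\sigma*\sigma$ is absolutely continuous. So, after passing to a subsequence,
\[
\tilde\omega(x_k+s+s')\to\tilde\omega(s+s')\qquad\text{for almost all }(s,s').
\]
By \eqref{edges}, for almost every $s$ each cluster point of $\tilde\omega(x_k+s)$ is at distance one from $\tilde\omega(s+s')$ for almost all $s'$. Since $s$ is determined, $\tilde\omega(x_k+s)\to\tilde\omega(s)$. In the same way, each cluster point of $\omega(x_k)$ is at distance one from almost all $\tilde\omega(s)$, and so it equals $\omega(0)$. Thus every sequence tending to $0$ in $D$ has a subsequence along which $\omega$ tends to $\omega(0)$.
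\end{proof}

\section{The extremal measure}\label{sec:ext}

Fix a dense sequence $(c_k)$ in $Z$ and a countable dense set $S_0=-S_0\subset S$. For $\mu\in\mathcal M$, a nonempty finite set $A\subset S$ and a set $Q\subset S$, put
\[
I(\mu,A)=\int\sum_k2^{-k}\dist(c_k,\omega(A))\,d\mu,\qquad J(\mu,Q)=\inf_{A\subset Q}I(\mu,A).
\]
By Lemma \ref{mean}, $I(\mu,A)$ depends continuously on the points of $A$. So for open $Q\subset S$ monotone convergence gives
\begin{equation}\label{J}
J(\mu,Q)=\int\sum_k2^{-k}\dist(c_k,\omega(Q\cap S_0))\,d\mu .
\end{equation}

The function $J(\,\cdot\,,S)$ is an infimum of continuous functions on the compact set $\mathcal M$, so it attains its maximum. From now on $\mu$ denotes a maximizer. Let $Z_0$ be the support of the distribution of $\omega(0)$ under $\mu$. For $a\in Z_0$ put
\[
N_a=(Z_0-a)\cap S .
\]

\begin{definition}
An open subset $Q$ of $S$ is \emph{sufficient} if it contains $uN_a$ for some $a\in Z_0$ and $u\in U$.
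\end{definition}

\begin{lemma}\label{suff}
Let $Q$ be sufficient and $x\in X$. For $\mu$-almost every $\omega$, the sets $\omega(x+S_0)$ and $\omega(x+(Q\cap S_0))$ have the same closure.
\end{lemma}

\begin{proof}
By invariance we may take $x=0$. Let $uN_a\subset Q$. We compare $\mu$ with the distribution $\mu'$ of the map $y\mapsto\omega(u\omega'(y))$, where $\omega$ and $\omega'$ are independent with distribution $\mu$. To be precise, $\mu'$ assigns to a cylinder function $\varphi(f(y_1),\dots,f(y_l))$, with $\varphi\in C(Z^l)$, the number
\[
\int\Bigl(\int\varphi\bigl(\omega(u\omega'(y_1)),\dots,\omega(u\omega'(y_l))\bigr)\,d\mu(\omega)\Bigr)\,d\mu(\omega').
\]
The inner integral is continuous in $\omega'$ by Lemma \ref{mean}. This positive functional defines a $\Gamma$-invariant Radon probability measure on $Z^X$. It vanishes on $\bigl|\|f(y)-f(y')\|-1\bigr|$ whenever $\|y-y'\|=1$, so its support lies in $\Omega$. Thus $\mu'\in\mathcal M$.

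Translation invariance of $\mu$ gives, for every finite $A\subset S$,
\[
I(\mu',A)=\int I(\mu,A_{\omega'})\,d\mu(\omega'),\qquad A_{\omega'}=u(\omega'(A)-\omega'(0))\subset S .
\]
Almost surely $\omega'(A\cup\{0\})\subset Z_0$, and then $A_{\omega'}\subset uN_{\omega'(0)}$. By compactness, $uN_{a'}\subset Q$ for all $a'$ in some neighbourhood of $a$ in $Z_0$. The point $\omega'(0)$ lies in this neighbourhood with a probability $\kappa>0$, which does not depend on $A$. Therefore
\[
J(\mu,S)\ge J(\mu',S)\ge\kappa J(\mu,Q)+(1-\kappa)J(\mu,S).
\]
So $J(\mu,Q)\le J(\mu,S)$. By \eqref{J}, almost surely each $c_k$ has the same distance to $\omega(Q\cap S_0)$ as to $\omega(S_0)$. The two closures then coincide.
\end{proof}

Fix a countable base of the topology of $S$. Let $\mathcal Q$ be the countable family of sufficient sets that are finite unions of basic sets. For a nonzero complex linear functional $p$ put
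\[
S_p=\{s\in S:p(s)=\pm\|p\|\}.
\]
This is the set on which $\operatorname{Re}p$ attains its maximum or its minimum over $S$.

\begin{lemma}\label{avoid}
For every $p\ne0$ there is $Q\in\mathcal Q$ with $\overline Q\cap S_p=\varnothing$.
\end{lemma}

\begin{proof}
Let $a$ maximize $|p|$ on $Z_0$, and choose $u\in U$ with $\operatorname{Re}p(ua)=0$. If $h\in N_a$ and $uh\in S_p$, then $a+h\in Z_0$ and
\[
|p(a+h)|^2=|p(ua)+p(uh)|^2=|p(a)|^2+\|p\|^2,
\]
contrary to the choice of $a$. So the compact sets $uN_a$ and $S_p$ are disjoint. Cover the first by finitely many basic sets whose closures miss the second.
\end{proof}

\section{End of the proof of the main theorems}\label{sec:end}

\begin{proof}[Proof of Theorem \ref{bounded}]
Let $D$ be the countable additive group generated by $S_0$. By Lemmas \ref{sure} and \ref{suff} we can fix $\omega\in\Omega$ such that $\omega|_D$ is continuous at $0$ and the conclusion of Lemma \ref{suff} holds for all $x\in D$ and all $Q\in\mathcal Q$. Put
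\[
A=\{y\in D:\|\omega(y)-\omega(0)\|<\tfrac12\},\qquad Y=\overline{A+S_0}=\overline A+S .
\]
No two points of $A$ are at distance one, and $A$ contains all points of $D$ near $0$. Since $A+S_0\subset D$, it follows that $0\notin Y$.

Let $x\in A+S_0$ and $Q\in\mathcal Q$. The set $\omega(x+S_0)$ meets the open ball of radius $\frac12$ about $\omega(0)$. Hence so does $\omega(x+(Q\cap S_0))$, which means that $x+Q$ meets $A$. Passing to limits, we obtain
\begin{equation}\label{meet}
(x+\overline Q)\cap\overline A\ne\varnothing\qquad(x\in Y,\ Q\in\mathcal Q).
\end{equation}

Now give $X$ an auxiliary Hermitian product with norm $|\cdot|$. Let $x$ be a point of the nonempty closed set $Y$ with the least $|x|$. Then $x\ne0$. Put $p(y)=\langle y,x\rangle$ and $B_0=\{y:|y|<|x|\}$.

Suppose that $s\in S$ and $x+s\in\overline A$. Let $B$ be the closed unit ball of $X$ centred at $x+s$. Its boundary passes through $x$ and lies in $Y$, so it misses $B_0$. Hence either $B_0\subset B$ or $B_0\cap B=\varnothing$. In the first case take a real hyperplane supporting $B$ at $x$. In the second case take one separating $B$ from $B_0$. In both cases the hyperplane supports both balls at $x$, so it is the tangent hyperplane of $B_0$ there, a level set of $\operatorname{Re}p$. Consequently $s\in S_p$.

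By \eqref{meet}, the closure of every $Q\in\mathcal Q$ therefore meets $S_p$. This contradicts Lemma \ref{avoid}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Clearly (2) implies (1). For the converse, rescale the norm so that $\rho=1$, and assume that $X\ne\{0\}$. As a real space, $X$ is strictly convex and has dimension at least two. Theorems \ref{bounded} and \ref{reduction} show that $f$ is an affine isometry. It is surjective because the dimension is finite.
\end{proof}

\section{Counterexamples}\label{sec:ex}

The real examples of \cite{QLL} exist in all dimensions $d\ge4$, so the complex structure cannot be replaced by evenness of the dimension. The following elementary examples mark the other limits of our theorems.

\begin{counterexample}
Both theorems fail in infinite dimension, by the construction used in \cite{BQ} for Hilbert space. Divide the complex space $\ell_p$, $1<p<\infty$, into countably many sets of diameter less than $1$. Send the $j$th set to the $j$th basis vector multiplied by $2^{-1/p}$. This map is conservative and has bounded range.
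\end{counterexample}

\begin{counterexample}
The target cannot be an arbitrary strictly convex complex space of finite dimension. Divide $X$ into small cubes, and colour them periodically with finitely many colours, say $m$, so that points at distance $1$ get different colours. The same rule as above defines a bounded conservative map $X\to\ell_p^m$. In our proof, the possibility of composing maps was used in Lemmas \ref{centre} and \ref{suff}.
\end{counterexample}

\begin{counterexample}
The isometry in Theorem \ref{main} need not be complex affine or conjugate affine. An example on $\ell_p^2$ is $(z_1,z_2)\mapsto(z_1,\overline{z_2})$.
\end{counterexample}

\begin{thebibliography}{99}

\bibitem{Al} A.~D.~Aleksandrov, \emph{Mappings of families of sets}, Soviet Math. Dokl. \textbf{11} (1970), 116--120.

\bibitem{BQ} F.~S.~Beckman, D.~A.~Quarles, Jr., \emph{On isometries of Euclidean spaces}, Proc. Amer. Math. Soc. \textbf{4} (1953), 810--815.

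\bibitem{Fu} H.~Furstenberg, \emph{Ergodic behavior of diagonal measures and a theorem of Szemer\'edi on arithmetic progressions}, J. Analyse Math. \textbf{31} (1977), 204--256.

\bibitem{Ge} Gy.~P.~Geh\'er, \emph{A contribution to the Aleksandrov conservative distance problem in two dimensions}, Linear Algebra Appl. \textbf{481} (2015), 280--287.

\bibitem{Gl} E.~Glasner, \emph{Ergodic theory via joinings}, Math. Surveys Monogr. 101, Amer. Math. Soc., 2003.

\bibitem{HN} P.~Hell, J.~Ne\v set\v ril, \emph{The core of a graph}, Discrete Math. \textbf{109} (1992), 117--126.

\bibitem{HS} N.~Hindman, D.~Strauss, \emph{Algebra in the Stone--\v Cech compactification}, 2nd ed., de Gruyter, 2012.

\bibitem{LG} K.~de~Leeuw, I.~Glicksberg, \emph{The decomposition of certain group representations}, J. Analyse Math. \textbf{15} (1965), 135--192.

\bibitem{OA} OpenAI, \emph{The Euclidean plane is not five-colorable}, preprint, 2026, \texttt{github.com/openai/math}.

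\bibitem{QLL} J.~Qi, Q.~Liu, Y.~Li, \emph{On the Aleksandrov problem in finite-dimensional Banach spaces}, arXiv:2612.46716.

\bibitem{Zi} R.~J.~Zimmer, \emph{Ergodic actions with generalized discrete spectrum}, Illinois J. Math. \textbf{20} (1976), 555--588.

\end{thebibliography}

\end{document}
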